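\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\begin{document}
\title{\Large\textbf{TWO COLOURS AND TWO FACTORS CHARACTERISE EVENTUALLY PERIODIC WORDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ivan, Leader and Zamboni proved that an infinite word is eventually periodic exactly when, however the finite words are finitely coloured, one of its suffixes can be written as $u_1u_2\cdots$ with all products $u_{k_1}\cdots u_{k_n}$, $k_1<\cdots<k_n$, of one colour. We show that two colours, and products of at most two factors, already characterise eventual periodicity. Neither number can be lowered. Our colouring also works when the factors are separated by gaps, bounded by any function fixed in advance, which answers one of their two questions. In addition, we show that their theorem on alternating sums holds with two colours and sums of at most three terms, and we deduce from a result of Hern\'andez that their other question has a positive answer.
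\end{abstract}

\section{Introduction}
Let $X$ be an alphabet, finite or infinite, and write $X^+$ for the set of non-empty finite words on $X$. An infinite word $x=x_0x_1x_2\cdots$ is \textit{eventually periodic} if it has a suffix of the form $vvv\cdots$, and \textit{aperiodic} otherwise. Given a colouring of $X^+$, a sequence of words $u_1,u_2,\ldots$, or the factorisation $u_1u_2\cdots$, is \textit{monochromatic} if the $u_i$ share a colour. It is \textit{super-monochromatic} if all the products $u_{k_1}\cdots u_{k_n}$ with $k_1<\cdots<k_n$ share a colour. How many colours, and how many of these products, does it take to detect that $x$ is aperiodic?

For pure periodicity the answer is known. Wojcik and Zamboni \cite{WZ} showed that every word that is not periodic admits a 2-colouring for which it has no monochromatic factorisation. Monochromatic factorisations say nothing about eventual periodicity, however. As Sch\"utzenberger \cite{S} observed, for every word and every finite colouring some suffix has one.

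By Hindman's theorem \cite{Hi}, an eventually periodic word has, for each finite colouring, a suffix with a super-monochromatic factorisation. The converse was studied by Wojcik \cite{W}. He found colourings that rule out such factorisations for several aperiodic words, using two colours for the Zimin word and the period-doubling word, and three for words without arbitrarily long squares. Ivan, Leader and Zamboni \cite{ILZ} then proved the converse in full. Their construction, as written, has 2593 colours. Their proof repeatedly merges consecutive factors, and so it uses products of unboundedly many of the $u_i$.

Let us call a sequence, or a factorisation, \textit{pair-monochromatic} if the words $u_i$ and the words $u_iu_j$ with $i<j$ all have one colour. Our aim is to prove the following.

\begin{theorem}\label{main}
An infinite word $x$ on $X$ is eventually periodic if and only if, for every 2-colouring of $X^+$, some suffix of $x$ has a pair-monochromatic factorisation.
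\end{theorem}

One colour is clearly not enough, and by Sch\"utzenberger's observation neither are products of one factor.

In fact the $u_i$ need not form a factorisation. Given $f:\N\to\N$, an \textit{$f$-chain} in $x$ is a sequence of non-empty words $u_1,u_2,\ldots$ that occur in $x$ at positions $p_1<p_2<\cdots$, where $p_{n+1}\le f(p_n+|u_n|)$ for all sufficiently large $n$. Thus the occurrences may overlap, or be separated by gaps controlled by $f$.

\begin{theorem}\label{gaps}
Let $x$ be an aperiodic word on $X$, and let $f:\N\to\N$ be any function. Then there is a 2-colouring of $X^+$ for which no $f$-chain in $x$ is pair-monochromatic.
\end{theorem}

Theorem \ref{main} follows from Hindman's theorem and the case $f(n)=n$. Question 6 of \cite{ILZ} asks for a finite colouring with no super-monochromatic sequence of factors whose first occurrences follow one another with bounded gaps. The case $f(n)=2n$ provides one.

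Some bound on the gaps is needed. Indeed, a result of Nguyen Van Th\'e and Zamboni (see \cite{ILZ,W}) gives, for any word on a finite alphabet and any finite colouring, a super-monochromatic sequence of factors. If every factor occurs infinitely often, as in the Fibonacci word, then these factors can be found in order.

The proof in \cite{ILZ} rests on a theorem about the set $\N^{(2)}$ of pairs $(a,b)$ with $a<b$. This provides a finite colouring of $\N^{(2)}$ such that for no $m_1<m_2<\cdots$ do the pairs
\begin{equation}\label{alt}
(m_{k_1}-m_{k_2}+\cdots+m_{k_t},\ m_{k_{t+1}}),\qquad t\text{ odd},\quad k_1<\cdots<k_{t+1},
\end{equation}
all have one colour. We do not use this result, but it too has an optimal form. For an integer $d$, let $I(d)$ be the number of maximal blocks of 1s in the binary expansion of $|d|$.

\begin{theorem}\label{sums}
Colour $(a,b)\in\N^{(2)}$ by the parity of $I(b-2a)$. Then there is no sequence $m_1<m_2<\cdots$ for which the pairs $(m_i,m_l)$ and $(m_i-m_j+m_k,m_l)$, where $i<j<k<l$, all have one colour.
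\end{theorem}

The parity of $I(b-a)$ is one of the seven components of the colouring in \cite{ILZ}; the point here is that the same statistic, applied to $b-2a$, is enough by itself. The possibility of using a colouring of $a+b$ led to Question 5 of \cite{ILZ} (see also \cite[Question 7.1]{B}), which asks whether the following pattern appears in one colour in every finite colouring of $\N$. It does.

\begin{theorem}\label{density}
Let $A\subset\N$ have positive upper Banach density. Then there are positive integers $y_1,y_2,\ldots$ such that $A$ contains every sum $a_1y_1+\cdots+a_ky_k$ with $a_i\in\{1,2\}$ for all $i$ and $a_1=a_k=1$.
\end{theorem}

Hern\'andez \cite{He}, building on the work of Kra, Moreira, Richter and Robertson \cite{KMRR}, proved a theorem that covers those sums in which the number of runs of 2s is bounded. The hard work behind Theorem \ref{density} is his: we only add a short argument that removes the bound.

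Our proof of Theorem \ref{gaps} takes three ideas from \cite{W}, the first two of which also appear in \cite{ILZ}. A factor that is very long compared with its position determines that position. One should try to force the earlier $u_i$ to be suffixes of the later ones. And this suffix property can be detected by comparing the end of a factor with what precedes it in $x$. The new difficulty is that we may not merge factors, so the $u_i$ may be short and their lengths may go up and down. We also have no spare colours with which to deal with these possibilities one at a time.

The paper is arranged as follows. We construct the colouring for Theorem \ref{gaps} in Section 2, and prove that it works in Section 3. Section 4, which is independent of these, contains the proofs of Theorems \ref{sums} and \ref{density}. We end with two questions in Section 5.

\section{Constructing the colouring $\phi$}
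Fix an aperiodic word $x$ and a function $f$. By enlarging $f$, we may assume that it is increasing and that $f(n)\ge n$.

We may also assume that $X=\{0,1\}$. For this it is enough to find a map $X\to\{0,1\}$ under which the image of $x$ is aperiodic, since a colouring that works for the image can be pulled back to $X^+$. If only finitely many letters occur in $x$, then the indicator function of one of them will do. If infinitely many occur, then $x$ has uncountably many images, of which only countably many are eventually periodic.

Here is an outline of the colouring. Most words are coloured according to their length, in very long stretches of alternating colour. This will force a pair-monochromatic chain to contain many `early' words, meaning words that occur close to the start of $x$ compared with their length. If $u$ is early and $v$ is short, then the colour of $vu$ usually records whether $v$ precedes $u$ in $x$. This will force almost all terms of the chain to be suffixes of one left-infinite word. The early terms of such a chain can be recognised: we call them `marked'. Marked words are sparse enough that we can treat them as exceptions without spoiling the rest.

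\medskip
Write $x[a,b)=x_ax_{a+1}\cdots x_{b-1}$. A positive integer $q$ is a \textit{period} of a word $w$ if any two letters of $w$ at distance $q$ agree; in particular every $q\ge|w|$ is a period. We will often use the fact that a word occurring at two positions at distance $q$ has period $q$. A \textit{square} is a word $ww$ with $w\in X^+$.

Put $N_0=0$ and $N_1=1000$. Given $N_k$, with $k\ge1$, let $F_k(t)=f(t+N_k)$, and let $N_{k+1}$ be a multiple of 10 so large that
\begin{itemize}
\item[(N1)] $N_{k+1}\ge N_k^2$;
\item[(N2)] $x[10N_k,N_{k+1}/10)$ has no period at most $10N_k$;
\item[(N3)] $N_{k+1}$ is at least the number obtained from $N_k$ by $2^{N_k}$ applications of $F_k$.
\end{itemize}
Condition (N2) can be met because $x$ is aperiodic. The \textit{level} $\ell(n)$ of an integer $n\ge0$ is the $k$ for which $N_k\le n<N_{k+1}$. Note that $\ell(n)\le n/2$ and $\ell(2n)\le\ell(n)+1$.

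In Sections 2 and 3, the letter $b$ always denotes a number of level at least 10. We set
\[
H(b)=N_{\ell(b)-1},\qquad g(b)=N_{\ell(b)-9},
\]
so that $g(b)\le H(b)\le b/1000$. By (N2) we have the following.
\begin{itemize}
\item[(P)] If $c\le10H(b)$ and $d\ge b/10$, then $x[c,d)$ has no period at most $10H(b)$.
\end{itemize}
We say that a word $u$ \textit{points to} $b$ if $u$ ends with $x[4H(b),b)$ and $|u|\le b+4H(b)$.

\begin{claim}\label{point}
No word points to two different numbers, and no two different squares point to the same number.
\end{claim}
\begin{proof}
Suppose that $u$ points to $b$ and to $b'>b$, and let $H=H(b')\ge H(b)$. Then $b'-4H\le|u|\le b+4H$, so $b'-b\le8H$. The word $x[4H,b)$ is a suffix of $u$, and hence of $x[4H,b')$. So it has period $b'-b$, contradicting (P) for $b'$.

Now suppose that $ww$ and $w'w'$ point to $b$, and let $H=H(b)$. Both $|w|$ and $|w'|$ are within $2H$ of $b/2$. Thus $w$ and $w'$ are suffixes of $x[4H,b)$, and it is enough to show that $|w|=|w'|$. As $x[4H,b)$ has periods $|w|$ and $|w'|$, the word $x[4H,\lceil b/10\rceil)$ occurs at positions $4H+|w|$ and $4H+|w'|$. These differ by at most $4H$, so by (P) they are equal.
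\end{proof}

Let $h(b)=2H(b)$ if $x[a,b)$ is a square for some $a\le2H(b)$, and let $h(b)=H(b)$ otherwise. By Claim \ref{point}, in either case
\begin{equation}\label{edge}
x[a,b)\text{ is not a square when }h(b)<a\le h(b)+H(b).
\end{equation}
Call the interval $[a,b)$ \textit{early} if $0\le a\le h(b)$, and define the finite set
\[
C_b=\{v\,x[a,b):\ 0\le a\le h(b),\ 0\le|v|\le g(b)\}.
\]
Here $v$ is an arbitrary word, so the words of $C_b$ need not be factors of $x$. If $u\in C_b$, then $b/2\le b-h(b)\le|u|\le 2b$, and $vu$ points to $b$ whenever $0\le|v|\le H(b)$. In particular, the sets $C_b$ are disjoint.

A word is \textit{early} if it equals $x[a,b)$ for an early interval $[a,b)$. Since it then lies in $C_b$, this interval is unique, and we call it the interval of the word.

An early interval $[a,b)$ is \textit{marked} if $x[0,a)$ and $x[0,b)$ have a common suffix $ww'$, where $|w'|=3\ell(a)$ and $w$ has no period at most $3\ell(a)$. An early word is \textit{marked} if its interval is. The next claim expresses the sparseness of marked words.

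\begin{claim}\label{sparse}
Let $[a,b)$ and $[a',b')$ be marked. If $|a-a'|$ and $|(b-a)-(b'-a')|$ are both at most $3\min(\ell(a),\ell(a'))$, then $b-a=b'-a'$.
\end{claim}
\begin{proof}
Let the two common suffixes be $x[c,a)$ and $x[c',a')$, where without loss of generality $c\ge c'$. The interval $[c,a-3\ell(a))$ is contained in both $[c,a)$ and $[c',a')$. Hence $x[c,a-3\ell(a))$ occurs at positions $c+b-a$ and $c+b'-a'$. This word has no period at most $3\ell(a)$, so the two positions are equal.
\end{proof}

A word of $C_b$ is \textit{double} if it can be written as $y\,x[a,b)$, where $[a,b)$ is marked and $y$ is a marked word with $|y|\le\ell(a)$. A word of $C_b$ is \textit{positive} if it is early or double, and is not marked. Finally, let $\omega(n)\in\{0,1\}$ be the parity of $\lfloor\ell(n)/4\rfloor$.

We take $\phi:X^+\to\{0,1\}$ to be a colouring that obeys the following rules.
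\begin{itemize}
\item[(R1)] $\phi(ww)\ne\phi(w)$ for every $w$.
\item[(R2)] For each $b$, the positive words of $C_b$ have one colour, and the remaining words of $C_b$ have the other.
\item[(R3)] If $u$ is not a square and lies in no $C_b$, then $\phi(u)=\omega(|u|)$.
\end{itemize}
To see that such a colouring exists, partition $X^+$ into the sets $C_b$ and singletons, and colour the parts in order of the length of their shortest word. Each part contains at most one square, by Claim \ref{point}. If a part contains $ww$, then $w$ is shorter than every word in that part, and so has been coloured already. We then colour the part in whichever of the two available ways gives $\phi(ww)\ne\phi(w)$. A set $C_b$ with no square may be coloured in either way, and a singleton with no square is coloured by (R3).

\section{The proof that $\phi$ works}
We will use one classical result, due to Lyndon and Sch\"utzenberger \cite{LS}: if non-empty words satisfy $u^2v^2=w^2$, then they are powers of a common word. Recall also that every non-empty word is a power of a unique \textit{primitive} word (one that is not a power of a shorter word), and that a primitive word $p$ occurs in $p^n$ only at positions divisible by $|p|$. We write $\nu(n)$ for the exponent of 2 in $n$.

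\begin{proof}[Proof of Theorem \ref{gaps}]
Suppose that $u_1,u_2,\ldots$ is an $f$-chain, with positions $p_1<p_2<\cdots$, that is pair-monochromatic for $\phi$ in colour $\gamma$. We refer to the $u_n$ as \textit{terms}. By (R1) the terms are distinct, so their lengths tend to infinity.

\medskip
\textit{Stage 1.} We first show that early terms appear regularly.

Let $r_k$ be the first term of length at least $N_k$, and let $q_k$ be its position, so that $q_k\to\infty$. For large $k$ we have $q_k\le N_{k+1}$. Indeed, suppose that $p_{n+1}\le f(p_n+|u_n|)$ for $n\ge n_0$, and take $k$ so large that $p_{n_0}\le N_k$ and $r_k$ comes after $u_{n_0}$. Fewer than $2^{N_k}$ terms $u_n$ come before $r_k$, and those with $n\ge n_0$ satisfy $p_{n+1}\le F_k(p_n)$. So the bound follows from (N3).

Call $k$ \textit{slow} if $|r_k|<N_{k+2}$. By the bound just proved,
\begin{equation}\label{fast}
\text{if $k$ is large and not slow, then the interval $[q_k,q_k+|r_k|)$ is early.}
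\end{equation}
Call $k$ \textit{central} if $k\equiv1\pmod4$. For central $k$, the function $\omega$ is constant on $[N_{k-1},N_{k+3})$, with value $\omega_k$ say, and $\omega_{k+4}\ne\omega_k$.

\begin{claim}\label{powers}
The terms are not all powers of one word.
\end{claim}
\begin{proof}
Suppose that they are all powers of the primitive word $p$, and write $u_1=p^e$ and $r_k=p^{e_k}$. By (P), only finitely many powers of $p$ lie in the union of the $C_b$. So all large $k$ are slow, by (\ref{fast}). Odd powers of $p$ are not squares, so (R1) and (R3) give $\phi(p^{2^tm})\equiv t+\omega(m|p|)\pmod2$ for all $t\geq0$ and all large odd $m$. By (N1) it follows that, for each fixed $t$ and all large central $k$,
\begin{equation}\label{val}
\phi(p^n)\equiv t+\omega_k\pmod 2\quad\text{whenever }e_k\le n\le2e_k\text{ and }\nu(n)=t.
\end{equation}

Suppose that, for some $t$, we have $\nu(e_k)=t$ for infinitely many central $k$. Choose two large ones, $k<k'$, with $e_k\equiv e_{k'}\pmod{2^{t+2}}$. Then $e_k<e_{k'}$ and $\nu(e_k+e_{k'})=t+1$. By (\ref{val}), $r_kr_{k'}$ and $r_{k'}$ have different colours, which is impossible.

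Hence $\nu(e_k)\to\infty$ along the central $k$. For large central $k$ we then have $\nu(e+e_k)=\nu(e)$, and so $\phi(u_1r_k)\equiv\nu(e)+\omega_k$. This takes both values, a contradiction.
\end{proof}

\begin{claim}\label{squares}
There is no infinite set $J$ such that $u_j$ is a square for all $j\in J$ and, for each $i$, the word $u_iu_j$ is a square for all large $j\in J$.
\end{claim}
\begin{proof}
Suppose that $J$ is such a set. Fix $i_0\in J$, and let $p$ be the primitive word of which $u_{i_0}$ is a power. For large $j\in J$ the words $u_{i_0}$, $u_j$ and $u_{i_0}u_j$ are squares, so $u_j$ is a power of $p$ by the theorem of Lyndon and Sch\"utzenberger.

Now let $i$ be arbitrary. We have $u_ip^n=ww$ for some $w$ and some $n$ with $n|p|\ge|u_i|+2|p|$. Then $w=u_iw_1$ and $p^n=w_1u_iw_1$, where $|w_1|\ge|p|$. So $w_1$ begins with $p$, and $p$ occurs in $p^n$ at position $|w_1u_i|=|w|$. Hence $|p|$ divides $|w|$, and $w$, being a suffix of $p^n$, is a power of $p$. Therefore $u_i$ is a power of $p$. This contradicts Claim \ref{powers}.
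\end{proof}

Let $K$ be the set of central $k$ with $\omega_k\ne\gamma$. This is a residue class modulo 8.

\begin{claim}\label{early}
For each large $k\in K$ we can choose an early word $s_k\in\{r_{k-6},r_{k-4},r_k\}$, with interval $[a_k,b_k)$, in such a way that $a_k<N_{k+2}$ and $a_k\to\infty$.
\end{claim}
\begin{proof}
If one of $k-6$, $k-4$ and $k$ is not slow, then (\ref{fast}) provides $s_k$. So assume that all three are slow. Then $r_{k-6}$ and $r_{k-4}$ are distinct terms, with lengths in $[N_{k-6},N_{k-2})$, that come before $r_k$.

Let $v$ be either empty or a term before $r_k$ with $|v|\le N_{k-2}$. The word $vr_k$ has colour $\gamma\ne\omega_k=\omega(|vr_k|)$. So, by (R3), it is a square or lies in some $C_b$. In the latter case $b\ge N_k/2$, and so $H(b)\ge N_{k-2}$.

Suppose first that $r_k\in C_b$ for some $b$. Then $r_{k-6}r_k$ and $r_{k-4}r_k$ both point to $b$. By Claim \ref{point}, one of them, say $vr_k$, is not a square. It therefore lies in some $C_{b'}$, and $b'=b$ by Claim \ref{point} again. As $b\le2|r_k|$ we have $\ell(b)\le k+2$, so that $g(b)\le N_{k-7}$, while $|v|\ge N_{k-6}$. From $vr_k\in C_b$ we thus get $r_k=x[a,b)$ with $a\ge N_{k-6}-N_{k-7}$. From $r_k\in C_b$ we get $|r_k|\ge b-h(b)$, that is, $a\le h(b)$. Since $h(b)<N_{k+2}$, we may take $s_k=r_k$.

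Suppose instead that $r_k$ lies in no $C_b$, so that it is a square. We show that $vr_k$ is also a square, for every term $v$ as above. If not, then $vr_k$ lies in some $C_b$, say $vr_k=v_0\,x[a_0,b)$ with $a_0\le h(b)$ and $|v_0|\le g(b)$. As $r_k\notin C_b$, we must have $|v_0|<|v|$, and $r_k=x[a,b)$ with $h(b)<a\le a_0+|v|\le h(b)+H(b)$. This contradicts (\ref{edge}). By Claim \ref{squares}, it follows that this second case arises for only finitely many $k$.
\end{proof}

We delete from $K$ the finitely many $k$ for which $s_k$ is not defined.

\medskip
\textit{Stage 2.} We now show that almost all terms are suffixes of one left-infinite word. If $v$ is a fixed term and $k\in K$ is large, then $v$ comes before $s_k$ and $vs_k\in C_{b_k}$. By (R2), the word $vs_k$ is then positive if and only if $s_k$ is.

\begin{claim}\label{unmarked}
For all large $k\in K$, the word $s_k$ is not marked, and so is positive.
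\end{claim}
\begin{proof}
Suppose not. Fix a marked term $v$, and take a large $k$ for which $s_k$ is marked. Then $|v|\le\ell(a_k)$, so $vs_k$ is double. It is not positive, because $s_k$ is not, and so it must be marked. As it lies in $C_{b_k}$, its interval is $[a_k-|v|,b_k)$. But $[a_k,b_k)$ is marked too, which contradicts Claim \ref{sparse} when $a_k$ is large.
\end{proof}

\begin{claim}\label{suffix}
There is a left-infinite word $z$ such that all but finitely many terms are suffixes of $z$.
\end{claim}
\begin{proof}
By compactness, there are an infinite set $K'\subset K$ and a left-infinite word $z$ such that each finite suffix of $z$ is a suffix of $x[0,a_k)$ for all large $k\in K'$. Call a term \textit{stray} if it is not a suffix of $z$, and suppose that there are infinitely many stray terms.

Let $v$ be stray and let $k\in K'$ be large. Then $vs_k$ is positive. It is not early, since $v$ is not a suffix of $x[0,a_k)$. So it is double, say
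\[
vs_k=y\,x[a_k+t,b_k),\qquad |y|=|v|+t\le\ell(a_k+t),
\]
where $y$ and $[a_k+t,b_k)$ are marked. Here $t\ne0$, by Claim \ref{unmarked}. From $t<\ell(a_k+t)\le(a_k+t)/2$ we get $t<a_k$, and hence $-|v|<t\le\ell(a_k)$.

For large $k$, Claim \ref{sparse} shows that $[a_k+t,b_k)$ is marked for at most one $t$ with $|t|\le\ell(a_k)$, because $2\ell(a_k)\le3(\ell(a_k)-1)$. So the value of $t$ does not depend on $v$, and we call it $t_k$. Thus the $t_k$ are non-zero and bounded below, the intervals $[a_k+t_k,b_k)$ are marked, and we have the following.
\begin{itemize}
\item[$(*)$] For each stray $v$ and all large $k\in K'$, the prefix of $vs_k$ of length $|v|+t_k$ is marked.
\end{itemize}
By passing to an infinite subset of $K'$, we may assume that we are in one of two cases.

\begin{enumerate}
\item Suppose that $t_k\to\infty$. Choose stray terms $v_1,v_2,v_3$ with $|v_1|<|v_2|<|v_3|$ and $\ell(|v_3|-|v_2|)\ge|v_2|$. Let $k\in K'$ be large, and let $w$ be the prefix of $s_k$ of length $t_k$. By $(*)$ each $v_iw$ is marked, with interval $[\alpha_i,\beta_i)$ say.

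As $\beta_3\ge t_k$ is large, we have $|v_3|\le H(\beta_3)$. So $w=x[\alpha_3+|v_3|,\beta_3)$ ends with $x[4H(\beta_3),\beta_3)$, and all three words $v_iw$ point to $\beta_3$. By Claim \ref{point} we have $\beta_1=\beta_2=\beta_3$, and so $\alpha_i+|v_i|$ does not depend on $i$. Hence $\alpha_2\ge|v_3|-|v_2|$ and
\[
0<\alpha_1-\alpha_2<|v_2|\le\ell(\alpha_2).
\]
This contradicts Claim \ref{sparse}.

\item Suppose that $t_k=t$ is constant. We first show that $s_k$ is not stray when $k\in K'$ is large. If it is, then $(*)$ with $v=s_k$ gives a marked word $y$ of length $|s_k|+t$ such that one of $y$ and $s_k$ is a prefix of the other. Let $[a,b)$ be the interval of $y$, and put $b^*=\max(b,b_k)$ and $H=H(b^*)$. The shorter of $y$ and $s_k$ has length at least $b^*-2H-|t|\ge b^*/10$. It occurs at positions $a$ and $a_k$, both at most $2H$, so (P) gives $a=a_k$. Thus $[a_k,b_k+t)$ and $[a_k+t,b_k)$ are both marked. Their lengths differ by $2|t|\neq0$, which contradicts Claim \ref{sparse} when $a_k$ is large.

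Now fix a large $k\in K'$, and let $k'\in K'$ be much larger. Since $s_k$ is a suffix of $z$, it is a suffix of $x[0,a_{k'})$. Since $s_{k'}$ is also a suffix of $z$, the word $s_k$ is a suffix of $x[0,b_{k'})$. As $[a_{k'}+t,b_{k'})$ is marked and $\ell(a_{k'}+t)\ge|s_k|$, it follows that $s_k$ is a suffix of $x[0,a_{k'}+t)$ as well. Hence $s_k$ has period $|t|$, contradicting (P).\qedhere
\end{enumerate}
\end{proof}

\textit{Stage 3.} To finish, we use the regularity from Stage 1 to show that marked terms must occur after all.

Take a large $k\in K$ and put $\lambda=\ell(b_k)$, so that $\lambda\ge k-6$. Choose $k'\in K$ with $\lambda+16\le k'\le\lambda+23$, and write $[a,b)$ for the interval of $s_{k'}$. By Claim \ref{early} we have $\ell(a)\le\lambda+24$. Also $b\ge|s_{k'}|\ge N_{k'-6}$, and so
\[
|s_k|<N_{\lambda+1}\le N_{k'-15}\le g(b)<|s_{k'}|.
\]
The term $s_k$ is longer than all the terms before it, so $s_{k'}$ comes after it. The word $s_ks_{k'}$ therefore has colour $\gamma$. It lies in $C_b$, and by (R2) and Claim \ref{unmarked} it is positive.

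Whether this word is early or double, we can write $s_ks_{k'}=y\,x[a',b)$ with $0\le|y|\le\ell(a')$. Here $a'\le a+|y|\le a+a'/2$, so $a'\le2a$ and $|y|\le\lambda+25$. In particular $|y|<|s_k|$, and so $s_k=y\,x[a',a)$. By Claim \ref{suffix}, $s_k$ is a suffix of $s_{k'}$. Hence $x[a',a)$ is a common suffix of $x[0,a)$ and $x[0,b)$.

Deleting the last $3\ell(a)$ letters of this common suffix leaves the word $x[a_k+|y|,\,b_k-3\ell(a))$. As $k$ is large, both $|y|$ and $3\ell(a)$ are at most $N_{\lambda-1}=H(b_k)$. So, by (P), this word has no period at most $3\ell(a)$. Thus $s_{k'}$ is marked, contradicting Claim \ref{unmarked}. Theorem \ref{gaps} is proved.
\end{proof}

\section{Alternating sums}
\begin{proof}[Proof of Theorem \ref{sums}]
Let $m_1<m_2<\cdots$ be given. We are free to pass to subsequences, so we may assume that $m_n$ converges to a 2-adic integer $\beta$. It is enough to find $1<j<k<l$ such that $I(d)$ and $I(d')$ have different parities, where
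\[
d=m_l-2m_k+2m_j-2m_1,\qquad d'=m_l-2m_1.
\]

\textit{Case 1: $\beta$ is an ordinary integer.} For a positive integer $z$, let $P(z)=I(z-2^{\nu(z)})$, so that $P(2z)=P(z)$. We have
\begin{equation}\label{diff}
I(z-c)=P(z)+P(c)+1\quad\text{whenever }0<2c<2^{\nu(z)}.
\end{equation}
Indeed, write $c$ with $\nu(z)$ binary digits as $w10\cdots0$, where $w$ begins with 0. Then $2^{\nu(z)}-c$ is $\bar w10\cdots0$, where $\bar w$ is the complement of $w$, and this has $P(c)+1$ blocks of 1s. In $z-c$ these blocks are separated from those of $z-2^{\nu(z)}$ by a 0 in position $\nu(z)$.

Put $z_n=m_n-\beta$ and $e=2z_1+\beta$. By passing to a subsequence, we may assume that $e$ and the $z_n$ are positive, and that $2^{\nu(z_{n+1})}>8(z_n+e)$ for all $n$. Then $d'=z_l-e$ and $d=(z_l-2z_k)+(2z_j-e)$. The binary digits of the two brackets are separated by at least one 0, so (\ref{diff}) gives
\[
I(d)-I(d')=P(z_j)+P(z_k)+1.
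\]
We now choose $1<j<k$ with $P(z_j)\equiv P(z_k)\pmod2$, and take $l=k+1$.

\textit{Case 2: $\beta$ is not an ordinary integer.} Then $\beta$ has infinitely many digits 0 and infinitely many digits 1. So, writing $\rho(T)\in[0,2^T)$ for its residue modulo $2^T$, both $\rho(T)$ and $2^T-\rho(T)$ tend to infinity. By passing to a subsequence, we may find positions $T_1<T_2<\cdots$, at each of which $\beta$ has the digit 0, such that
\[
2m_n<\rho(T_n)<2^{T_n}-2m_n,\qquad m_{n'}\equiv\beta\pmod{2^{T_n+1}}\quad\text{for all }n'>n.
\]
Suppose that a 2-adic integer $\xi$ is congruent to $\pm\beta$ modulo $2^{T_n}$. Then, from position $T_n$ onwards, the digits of $-\xi$ are the complements of those of $\xi$. Also, these digits of $\xi$ do not change if we add an integer of absolute value at most $2m_n$. All the statements about digits below come from these two facts.

For $n\ge2$, let \textit{zone $n$} consist of the positions from $T_{n-1}$ to $T_n$ inclusive. A \textit{change} is a pair of adjacent positions with different digits. In zone $n$, the digits of $\beta$ begin and end with 0. Those of $\beta-2m_n$ begin with 1, as $\beta-2m_n\equiv-\beta\pmod{2^{T_{n-1}+1}}$, and end with 0. So the number of changes of $\beta-2m_n$ in zone $n$, minus that of $\beta$, is an odd number $\delta_n$. Choose $1<j<k$ with $\delta_j\equiv\delta_k\pmod4$, and let $l=k+1$.

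The numbers $d$ and $d'$ have the same digits up to and including position $T_{j-1}$. From position $T_k$ onwards both have the digits of $m_l$, and in particular neither is negative. In zones $j,\ldots,k$, the number $d'$ has the digits of $\beta$. The number $d$ has the digits of $-(\beta-2m_j)$ in zone $j$, those of $-\beta$ in the zones strictly between $j$ and $k$, and those of $\beta-2m_k$ in zone $k$.

Complementing digits does not affect changes, so the total numbers of changes of $d$ and $d'$ differ by $\delta_j+\delta_k\equiv2\pmod4$. But the total number of changes of an integer $c\geq0$ is $2I(c)$ if $c$ is even and $2I(c)-1$ if $c$ is odd. Since $d\equiv d'\pmod2$, it follows that $I(d)-I(d')$ is odd.
\end{proof}

We turn to Theorem \ref{density}. We need the following result from \cite{He}. It is the case $k=r=1$, $d=2$ of Lemma 3.2 and Remark 3.3 there, applied to the system given by Proposition 4.1 and the first paragraph of the proof of Theorem 1.2. In the notation of that paper, our four coordinates are indexed by the empty word, $(1)$, $(1,1)$ and $(1,-1)$.

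\begin{theorem}[Hern\'andez]\label{H}
Let $A\subset\N$ have positive upper Banach density. There exist a homeomorphism $T$ of a compact metric space $Y$, an ergodic invariant probability measure $\mu$, a point $a\in Y$, an open set $E$ with $\mu(E)>0$ and $A=\{n\in\N:T^na\in E\}$, and a continuous factor map $\pi$ onto a uniquely ergodic pronilsystem $Z$, with the following property.

Let $(\eta_z)_{z\in Z}$ be the disintegration of $\mu$ over $\pi$, let $\tau$ be the limiting distribution of the sequence $(\pi T^na,\pi T^{2n}a,\pi T^{3n}a)$ in $Z^3$, and put
\[
\sigma=\int\eta_{z_1}\times\eta_{z_2}\times\eta_{z_3}\times\eta_{z_1}\,d\tau(z_1,z_2,z_3).
\]
If $W_1,\ldots,W_4\subset Y$ are open and $\sigma(W_1\times W_2\times W_3\times W_4)>0$, then there are infinitely many $n\in\N$ such that $T^na\in W_1$ and
\[
\sigma\bigl((W_1\cap T^{-n}W_2)\times(W_2\cap T^{-n}W_3\cap T^nW_4)\times W_3\times W_4\bigr)>0.
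\]
\end{theorem}

The first and last coordinates of $\sigma$ lie over the same point of $Z$. This allows us to use the same set in both, and so to go back and forth between two sets as often as we like.

\begin{proof}[Proof of Theorem \ref{density}]
Call a pair $(U,V)$ of open subsets of $Y$ \textit{good} if
\[
\sigma(U\times V\times Y\times Y)=\int\eta_{z_1}(U)\eta_{z_2}(V)\,d\tau>0.
\]
The first marginal of $\tau$ is the invariant measure on $Z$, so for the pair $(E,Y)$ this integral is $\mu(E)$, and that pair is good. If $(U,V)$ is good, then
\[
\sigma(U\times V\times Y\times U)=\int\eta_{z_1}(U)^2\eta_{z_2}(V)\,d\tau>0.
\]
By Theorem \ref{H}, there are then infinitely many $n$ such that $T^na\in U$ and $(U\cap T^{-n}V,\,V\cap T^nU)$ is good.

Starting from $(U_0,V_0)=(E,Y)$, we thus obtain positive integers $m_1<m_2<\cdots$ and decreasing sequences of sets $(U_n)$ and $(V_n)$ with
\[
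T^{m_n}a\in U_{n-1},\qquad T^{m_n}U_n\subset V_{n-1},\qquad T^{-m_n}V_n\subset U_{n-1}.
\]
Let $k>j_1>\cdots>j_{2s}\ge1$, where $s\ge0$. Applying $T^{m_k},T^{m_{j_1}},T^{-m_{j_2}},\ldots,T^{-m_{j_{2s}}}$ to $a$ in turn, we end in $U_0=E$. Hence
\[
m_k+(m_{j_1}-m_{j_2})+\cdots+(m_{j_{2s-1}}-m_{j_{2s}})\in A.
\]
Now put $y_1=m_1$ and $y_n=m_n-m_{n-1}$ for $n\geq2$. A sum $a_1y_1+\cdots+a_ky_k$ as in the theorem equals $m_k$ plus one term $m_j-m_{i-1}$ for each maximal run $a_i=\cdots=a_j=2$. Since $1<i\le j<k$ for each run, and different runs are not adjacent, the sum has the form above.
\end{proof}

In particular, $b-2a$ cannot be replaced by $a+b$ in Theorem \ref{sums}, whatever finite colouring of $\N$ is used. To see this, apply Theorem \ref{density} to a monochromatic set $A$ of even numbers of positive upper density. Then $y_1$ is even, and for the sequence $m_n=y_1/2+y_2+\cdots+y_n$ every pair $(a,b)$ in (\ref{alt}) has $a+b\in A$.

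\section{Open Problems}
In Theorem \ref{gaps} the single words $u_i$ cannot be left out of the pattern, since an $f$-chain may consist of one letter repeated. This objection does not apply to factorisations of an aperiodic word. Our argument, however, compares $u_j$ with $u_iu_j$ at every stage, and we do not know the answer to the following.

\begin{question}
Let $x$ be aperiodic. Is there a 2-colouring of $X^+$ for which no suffix of $x$ has a factorisation $u_1u_2\cdots$ with all the words $u_iu_j$, $i<j$, of one colour?
\end{question}

We have also made much use of products $u_iu_j$ in which $j$ is far larger than $i$. Products of neighbouring factors are not enough, as Ramsey's theorem always gives a suffix with a factorisation in which all the $u_i$ and $u_iu_{i+1}$ have one colour. It would be interesting to know whether some bounded distance is enough.

\begin{question}
Is there a constant $D$ such that every aperiodic word admits a finite colouring for which no suffix has a factorisation $u_1u_2\cdots$ with all the words $u_i$ and $u_iu_j$, $i<j\le i+D$, of one colour?
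\end{question}

\end{document}
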